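\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\seq}[1]{\langle #1\rangle}

\title{Closures of discrete sets do not determine the Lindel\"of property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct, in ZFC, a zero-dimensional Hausdorff space which is not Lindel\"of although the closure of each of its discrete subsets is Lindel\"of. This solves a problem posed by Arhangel'skii in 1995. In fact, every $d$-separable subspace of the countable power of our space has Lindel\"of closure. We also obtain a counterexample which is a topological group.
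\end{abstract}
\maketitle

\section{Introduction}

A surprising amount of information about a topological space is contained in the closures of its discrete subsets. The model result is Tkachuk's theorem \cite{Tk} that a space is compact as soon as all these closures are compact. Alas, Tkachuk and Wilson \cite{ATW} found many further properties which can be tested in the same way.

The best known problem in this area asks whether the Lindel\"of property is one of them. A space is called \emph{discretely Lindel\"of} (also \emph{strongly discretely Lindel\"of}) if each of its discrete subsets has Lindel\"of closure. Arhangel'skii \cite{Ar} asked in 1995: \emph{is every regular, discretely Lindel\"of space Lindel\"of?} Such spaces are linearly Lindel\"of, that is, their increasing open covers have countable subcovers. The answer is positive for Tychonoff spaces of countable tightness, by Arhangel'skii and Buzyakova \cite{AB}. It is also positive for monotonically normal spaces, where Juh\'asz, Tkachuk and Wilson \cite{JTW} showed that much weaker assumptions suffice. We know of no counterexample in the literature, even a consistent one.

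We answer the question negatively, in ZFC. Our space is zero-dimensional and is not even weakly Lindel\"of. It remains a counterexample if one tests with all $\sigma$-discrete sets, and if one looks for these sets in the countable power of the space.

Our starting point is the work of D. Soukup, L. Soukup and Spadaro \cite{SSS}, who compared \emph{$d$-separable} spaces, those with a $\sigma$-discrete dense set, to spaces with a meager dense set. They do not discuss Arhangel'skii's problem, but two of their arguments bear on it. First, they put every nowhere dense subset of a monotonically normal space inside the closure of a discrete set, and the answer is positive whenever this can be done. Second, they use a left-separated L-space to keep all $\sigma$-discrete sets inside small closed subspaces. We use the second mechanism with $\aleph_{\omega+1}$ in place of $\aleph_1$. The main difficulty is to make the small closed subspaces Lindel\"of, as they now contain uncountable discrete sets.

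In Section \ref{pos}, we recall two known positive results. They compare discrete sets with nowhere dense sets and show how large a counterexample must be.

Section \ref{zfc} contains the construction. We refine the topology of a subspace of a countable product of ordinals, using one of Shelah's scales \cite{Sh}. The underlying set is a relative of Mishchenko's linearly Lindel\"of, non-Lindel\"of space \cite{Mi}, and scales were used earlier by Kojman and Lubitch \cite{KL} to build linearly Lindel\"of spaces. The idea of declaring cones open, and of bounding the spread by finding comparable functions, comes from van Douwen and Kunen \cite{vDK} and Todorcevic \cite{To1,To2}. The main new ingredient is Lemma \ref{lm:lindelof}, a covering lemma which holds for an arbitrary scale.

Finally, in Section \ref{groups} we turn the example into a locally convex topological vector space and ask two questions.

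\section{Discrete and nowhere dense sets - positive results}\label{pos}

All spaces are Hausdorff. We write $L(X)$, $hL(X)$, $s(X)$, $t(X)$ and $\chi(X)$ for the Lindel\"of number, hereditary Lindel\"of number, spread, tightness and character of $X$. A sequence $\seq{p_i:i<\lambda}$ is \emph{right-separated} if each $p_i$ has a neighborhood containing no $p_j$ with $j>i$. Recall that $hL(X)\le\mu$ iff $X$ has no right-separated sequence of length $\mu^+$, and that $s(X)\le hL(X)$. A space is \emph{weakly Lindel\"of} if every open cover has a countable subfamily with dense union.

Nothing in this section is new, but the proofs are short and we include them. The analogue of Arhangel'skii's problem for nowhere dense sets has a positive answer; see Mills and Wattel \cite{MW}.

\begin{proposition}\label{pr:nwd}
If every closed nowhere dense subset of $X$ is Lindel\"of and every closed discrete subset of $X$ is countable, then $X$ is Lindel\"of.
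\end{proposition}

\begin{proof}
Let $\mc U$ be an open cover and let $\mc W$ be a maximal disjoint family of non-empty open sets, each contained in a member of $\mc U$. The closed set $X\setminus\bigcup\mc W$ is nowhere dense, so it is contained in the union $G$ of countably many members of $\mc U$. Pick a point of $W\setminus G$ for every $W\in\mc W$ with $W\not\subseteq G$. These points form a closed discrete set, so there are only countably many such $W$. Together with $G$, they cover $X$.
\end{proof}

If $X$ has no isolated points, then the second assumption follows from the first. Both hold if $X$ is discretely Lindel\"of and each nowhere dense subset of $X$ lies in the closure of a discrete set. The latter is true in monotonically normal spaces by \cite[Lemma 6.6]{SSS}.

The next proposition is the usual free sequence argument, cf.\ \cite{Ar,AB}.

\begin{proposition}\label{pr:lower}
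If $X$ is discretely Lindel\"of but not Lindel\"of, then each of $L(X)$, $s(X)$ and $t(X)$ is at least $\aleph_\omega$.
\end{proposition}

\begin{proof}
Fix an uncountable cardinal $\nu$ and an open cover $\mc U=\{U_\xi:\xi<\nu\}$ with no subcover of size less than $\nu$. By recursion on $\xi<\nu$, choose a countable $\mc U_\xi\subseteq\mc U$ which contains $U_\xi$ and covers $\overline{\{x_\eta:\eta<\xi\}}$, and then a point $x_\xi$ outside
\[
W_\xi=\bigcup_{\eta\le\xi}\bigcup\mc U_\eta .
\]
No point lies in the closure of the earlier ones, and $W_{\eta+1}$ separates $x_\eta$ from the later ones. Hence the set of chosen points is discrete at every stage, the recursion can be completed, and $s(X)\ge\nu$.

Let $\theta\le\nu$ have uncountable cofinality. The Lindel\"of set $\overline{\{x_\xi:\xi<\theta\}}$ is contained in no single $W_\xi$ with $\xi<\theta$, so it is not contained in $\bigcup_{\xi<\theta}W_\xi$. Therefore $\theta$ can be neither $\nu$ nor $t(X)^+$. It follows that $\nu$ has countable cofinality, so $\nu\ge\aleph_\omega$, and that $t(X)\ge\nu$.
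\end{proof}

\section{The counterexample in ZFC}\label{zfc}

Here is our main result.

\begin{theorem}\label{tm:main}
Let $\mu$ be a singular cardinal of countable cofinality. There is a zero-dimensional Hausdorff space $X$ such that
\begin{enumerate}[(1)]
\item $L(X)=\mu$, and $X$ is not weakly Lindel\"of;
\item $hL(X^\omega)=\mu$ and $\chi(X)\le\mu$;
\item every subset of $X^\omega$ of size at most $\mu$ has Lindel\"of closure.
\end{enumerate}
Consequently, every $d$-separable subspace of $X^k$ has Lindel\"of closure, for $1\le k\le\omega$. In particular, $X$ is a Tychonoff, discretely Lindel\"of space which is not Lindel\"of.
\end{theorem}

Thus there is no bound on the Lindel\"of number of discretely Lindel\"of spaces. For $\mu=\aleph_\omega$, the Lindel\"of number, spread, tightness and character of $X$ are all as small as Proposition \ref{pr:lower} permits.

For ordinal-valued functions $f,g$ on $\omega$, we write $f\le g$ if $f(n)\le g(n)$ for all $n$, and $f<^*g$ if $f(n)<g(n)$ for all but finitely many $n$. The only non-elementary fact we need is the following theorem of ZFC.

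\begin{fact}[Shelah {\cite[Chapter II]{Sh}}; see also {\cite[Section 2]{AM}}]\label{fact:scale}
Let $\mu$ be a singular cardinal of countable cofinality. There are a strictly increasing sequence $\seq{\kappa_n:n<\omega}$ of uncountable regular cardinals with supremum $\mu$, and functions $f_\alpha\in\prod_{n}\kappa_n$ for $\alpha<\mu^+$, such that
\begin{enumerate}[(a)]
\item $f_\alpha<^*f_\beta$ whenever $\alpha<\beta$;
\item for every $g\in\prod_n\kappa_n$ there is $\alpha<\mu^+$ with $g<^*f_\alpha$.
\end{enumerate}
\end{fact}

Fix these objects and put $\lambda=\mu^+$. Give each $\kappa_n+1$ the order topology and let
\[
Z=\prod_{n<\omega}(\kappa_n+1).
\]
This is a compact zero-dimensional space. Fix a base $\mc B$ for $Z$ which has size $\mu$, consists of clopen sets, contains $Z$ and is closed under finite intersections. The underlying set of our space is
\[
X=\{x\in Z: x(n)<\kappa_n\text{ for infinitely many }n\}.
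\]
For $\alpha<\lambda$ and $m<\omega$ let
\[
V(\alpha,m)=\{x\in Z: f_\alpha(n)<x(n)\text{ for all }n\ge m\}.
\]
We topologize $X$ by taking as a base the sets
\[
O(B,F)=X\cap B\cap\bigcap_{(\beta,m)\in F}V(\beta,m),
\]
where $B\in\mc B$ and $F\subseteq\lambda\times\omega$ is finite, possibly empty. From now on $X$ and its subsets carry this topology, while $Z$ keeps the product topology.

The topology of $X$ refines the one inherited from $Z$, and every $V(\alpha,m)$ is closed in $Z$. So the basic sets are clopen, and $X$ is zero-dimensional and Hausdorff.

For $\alpha<\lambda$ put
\[
X_\alpha=\{x\in Z: x(n)\le f_\alpha(n)\text{ for infinitely many }n\}
=Z\setminus\bigcup_{m<\omega}V(\alpha,m).
\]

\begin{obs}\label{obs:basic}
\leavevmode
\begin{enumerate}[(a)]
\item $\seq{X_\alpha:\alpha<\lambda}$ is an increasing sequence of closed subsets of $X$ with union $X$.
\item If $V(\beta,m)$ meets $X_\alpha$, then $\beta<\alpha$.
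\item For each $\alpha<\lambda$ there are at most $\mu$ pairs $(B,F)$ such that $O(B,F)$ meets $X_\alpha$. Hence $\chi(X)\le\mu$.
\end{enumerate}
\end{obs}

\begin{proof}
The first description of $X_\alpha$ shows that these sets increase and are contained in $X$, and the second shows that they are closed. Given $x\in X$, let $g(n)=x(n)$ if $x(n)<\kappa_n$, and $g(n)=0$ otherwise. If $g<^*f_\alpha$, then $x\in X_\alpha$. This proves (a). If $\beta\ge\alpha$, then $V(\beta,m)$ misses $X_\beta\supseteq X_\alpha$, which gives (b). Part (c) follows from (a) and (b).
\end{proof}

\begin{lemma}\label{lm:not}
$L(X)\ge\mu$, and $X$ is not weakly Lindel\"of.
\end{lemma}

\begin{proof}
The sets $U(n,\xi)=\{x\in X:x(n)\le\xi\}$, for $n<\omega$ and $\xi<\kappa_n$, form an open cover of $X$. Let $S$ be a set of fewer than $\mu$ such pairs $(n,\xi)$. Put
\[
W=\bigcup_{(n,\xi)\in S}U(n,\xi)\qquad\text{and}\qquad g(n)=\sup\{\xi+1:(n,\xi)\in S\}.
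\]
Then $g(n)<\kappa_n$ whenever $\kappa_n>|S|$, so $g\in X\setminus W$. Hence $L(X)\ge\mu$.

If $S$ is countable, then $g\in\prod_n\kappa_n$. Choose $\alpha$ and $m$ such that $g(n)<f_\alpha(n)$ for all $n\ge m$. Then
\[
\{x\in X\cap V(\alpha,m): x(n)>g(n)\text{ for all }n<m\}
\]
is a non-empty open set disjoint from $W$.
\end{proof}

Next we bound the size of discrete sets. The argument is of the kind used in \cite{To1,To2}.

\begin{lemma}\label{lm:spread}
$hL(X^\omega)\le\mu$.
\end{lemma}

\begin{proof}
For $i<\lambda$, let $p_i=\seq{p_{i,l}:l<\omega}$ be a point of $X^\omega$ and let
\[
N_i=\{y\in X^\omega: y_l\in O(B_{i,l},F_{i,l})\text{ for all }l<k_i\}
\]
be a neighborhood of $p_i$. We have to find $i<j$ with $p_j\in N_i$.

Since $\lambda>\mu$ is regular, we may pass to a subsequence of length $\lambda$ and assume that $k_i=k$ and $B_{i,l}=B_l$ do not depend on $i$. If $l<k$ and some $X_\alpha$ contains $p_{i,l}$ for $\lambda$ many $i$, then Observation \ref{obs:basic}(c) lets us pass to a further subsequence on which $F_{i,l}$ is constant. Treating each $l<k$ in turn, we obtain a set $K\subseteq k$ such that
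\begin{enumerate}[(i)]
\item if $l\in k\setminus K$, then $F_{i,l}$ does not depend on $i$;
\item if $l\in K$ and $\alpha<\lambda$, then $p_{i,l}\notin X_\alpha$ for all sufficiently large $i<\lambda$.
\end{enumerate}
For $i<\lambda$ and $l\in K$ define $g_{i,l}\in\prod_n\kappa_n$ by
\[
g_{i,l}(n)=\max\big(\{0\}\cup\{f_\beta(n)+1:(\beta,m)\in F_{i,l},\ m\le n\}\big).
\]
Then $O(B_l,F_{i,l})=\{x\in X\cap B_l: g_{i,l}\le x\}$, and in particular $g_{i,l}\le p_{i,l}$. So it suffices to find $i<j$ such that $g_{i,l}\le p_{j,l}$ for all $l\in K$.

For fixed $n$, the tuple $t^n_i=\seq{p_{i,l}\restriction n:l\in K}$ takes fewer than $\kappa_n$ values as $i$ varies. Hence there are sets $I_0\subseteq I_1\subseteq\dots\subseteq\lambda$ such that $|I_n|<\kappa_n$ and $\{t^n_i:i\in I_n\}=\{t^n_i:i<\lambda\}$. Let
\[
b(n)=\sup\{g_{i,l}(n):i\in I_n,\ l\in K\}.
\]
Since the $\kappa_n$ are regular, $b\in\prod_n\kappa_n$, and so $b<^*f_\alpha$ for some $\alpha<\lambda$. By (ii) there is $j<\lambda$, larger than all members of $\bigcup_nI_n$, such that $f_\alpha<^*p_{j,l}$ for all $l\in K$. Choose $m$ such that $b(n)<p_{j,l}(n)$ for all $n\ge m$ and $l\in K$, and then choose $i\in I_m$ with $t^m_i=t^m_j$.

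Now $i<j$, and for $l\in K$ we have
\begin{align*}
g_{i,l}(n)&\le p_{i,l}(n)=p_{j,l}(n)&&\text{if }n<m,\\
g_{i,l}(n)&\le b(n)<p_{j,l}(n)&&\text{if }n\ge m,
\end{align*}
where the second line uses $i\in I_m\subseteq I_n$.
\end{proof}

We come to the heart of the proof. Given an open cover with no countable subcover, the compactness of $Z$ provides points near which the cover fails to have a countable subcover in the sense of the product topology. We need such a point $z$ for which the new open sets make no difference. We will arrange that $z$ drops below a suitable $f_\gamma$ infinitely often. This keeps $z$ out of all the sets $V(\beta,m)$ with $\beta\ge\gamma$, and the choice of $\gamma$ will take care of those with $\beta<\gamma$.

\begin{lemma}\label{lm:lindelof}
The space $(X_\alpha)^\omega$ is Lindel\"of for every $\alpha<\lambda$.
\end{lemma}

\begin{proof}
Let $Y=(X_\alpha)^\omega$, and write its points as $y=\seq{y_l:l<\omega}$. Suppose that $\mc U$ is an open cover of $Y$ with no countable subcover. Call a subset of $Y$ \emph{null} if it is covered by countably many members of $\mc U$, and \emph{positive} otherwise. The null sets form a $\sigma$-ideal, and $Y$ is positive.

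For $A\subseteq Y$, $l,n<\omega$ and $\xi\le\kappa_n$ let
\[
A[l,n,\xi]=\{y\in A:y_l(n)\le\xi\}.
\]
If $A$ is positive, define $e^l_A\in Z$ by
\[
e^l_A(n)=\min\{\xi\le\kappa_n:A[l,n,\xi]\text{ is positive}\}.
\]
The minimum exists because $A[l,n,\kappa_n]=A$.

\begin{claim}\label{cl:null}
If $A$ is positive and $e^l_A\in V(\beta,m)$, then $\{y\in A:y_l\notin V(\beta,m)\}$ is null.
\end{claim}

\begin{proof}[Proof of the Claim]
This set equals $\bigcup_{n\ge m}A[l,n,f_\beta(n)]$. Each term is null, since $f_\beta(n)<e^l_A(n)$ for $n\ge m$.
\end{proof}

No $y\in Y$ satisfies $y_l\in V(\alpha,m)$. So the claim shows that $e^l_A\notin V(\alpha,m)$ for all $m$, that is, $e^l_A\in X_\alpha$ for every positive $A$. We can therefore define
\[
\rho_l(A)=\min\{\beta:e^l_A\in X_\beta\}\le\alpha .
\]

Let $\mc P$ be the smallest family which contains $Y$ and is closed under the operations
\[
A\mapsto A[l,n,e^l_A(n)]\qquad(l,n<\omega).
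\]
It is a countable family of positive sets. For $A\in\mc P$ let $\mc P_A=\{C\in\mc P:C\subseteq A\}$, and put
\[
\gamma_l(A)=\sup\{\rho_l(C):C\in\mc P_A\},\qquad
\delta_l(A)=\sup\{\rho_l(C)+1:C\in\mc P_A\}.
\]
Say that $A$ is \emph{$l$-stable} if $\delta_l(C)=\delta_l(A)$ for all $C\in\mc P_A$. Every $\mc P_A$ has an $l$-stable member, namely any member with the least value of $\delta_l$.

\begin{claim}\label{cl:dense}
Let $A\in\mc P$ be $l$-stable, let $\gamma=\gamma_l(A)$ and let $A'\in\mc P_A$.
\begin{enumerate}[(a)]
\item For every $C\in\mc P_A$ there is $A''\in\mc P_{A'}$ with $\rho_l(A'')\ge\rho_l(C)$.
\item For every $m<\omega$ there are $A''\in\mc P_{A'}$ and $n\ge m$ such that $y_l(n)\le f_\gamma(n)$ for all $y\in A''$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the Claim]
Part (a) holds because $\rho_l(C)<\delta_l(A)=\delta_l(A')$. For (b), note that $\rho_l(A')\le\gamma$, so $e^l_{A'}\in X_\gamma$. Thus there is $n\ge m$ with $e^l_{A'}(n)\le f_\gamma(n)$, and we can take $A''=A'[l,n,e^l_{A'}(n)]$.
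\end{proof}

We now choose a decreasing sequence $A_0\supseteq A_1\supseteq\dots$ in $\mc P$. For each $l<\omega$, one of its terms, denoted by $S_l$, will be $l$-stable. Writing $\gamma_l=\gamma_l(S_l)$, we also require that
\begin{enumerate}[(I)]
\item for every $C\in\mc P_{S_l}$ there is $k$ with $\rho_l(A_k)\ge\rho_l(C)$;
\item for every $m<\omega$ there are $k$ and $n\ge m$ such that $y_l(n)\le f_{\gamma_l}(n)$ for all $y\in A_k$.
\end{enumerate}
To do this, partition the steps of the recursion into infinitely many infinite sets, one for each $l$. At the first step reserved for $l$, pass to an $l$-stable set $S_l$. Then (I) and (II) give countably many requirements for this $l$. By Claim \ref{cl:dense}, we can meet them one at a time at the remaining steps reserved for $l$.

Let $H_k$ be the set of all $z\in Z^\omega$ such that $G\cap A_k$ is positive for every open $G\subseteq Z^\omega$ containing $z$. The sets $H_k$ are closed in $Z^\omega$ and decreasing. They are non-empty, since otherwise the compact space $Z^\omega$ would be covered by finitely many open sets each meeting $A_k$ in a null set. Pick
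\[
z\in\bigcap_{k<\omega}H_k .
\]
In particular, $z$ is in the $Z^\omega$-closure of every $A_k$. So (II) implies that $z_l(n)\le f_{\gamma_l}(n)$ for infinitely many $n$. As $\gamma_l\le\alpha$, we get
\begin{equation}\label{eq:z}
z_l\in X_{\gamma_l}\subseteq X_\alpha\quad\text{for all }l<\omega .
\end{equation}
Thus $z\in Y$.

\begin{claim}\label{cl:cone}
If $z_l\in V(\beta,m)$, then there are $k<\omega$ and an open $G\subseteq Z^\omega$ containing $z$ such that $\{y\in G\cap A_k:y_l\notin V(\beta,m)\}$ is null.
\end{claim}

\begin{proof}[Proof of the Claim]
By \eqref{eq:z} and Observation \ref{obs:basic}(b), we have $\beta<\gamma_l$. So $\beta<\rho_l(C)$ for some $C\in\mc P_{S_l}$, and by (I) there is $k$ with $\beta<\rho_l(A_k)$. This means that $e^l_{A_k}\notin X_\beta$, hence $e^l_{A_k}\in V(\beta,m')$ for some $m'\ge m$. By Claim \ref{cl:null}, all $y\in A_k$ outside a null set satisfy $y_l\in V(\beta,m')$. Now
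\[
G=\{y\in Z^\omega: f_\beta(n)<y_l(n)\text{ whenever }m\le n<m'\}
\]
is open in $Z^\omega$ and contains $z$. If $y\in G$ and $y_l\in V(\beta,m')$, then $y_l\in V(\beta,m)$.
\end{proof}

Finally, choose $U\in\mc U$ with $z\in U$. There are an open $G\subseteq Z^\omega$ and finitely many triples $(l_i,\beta_i,m_i)$, $i<r$, such that
\[
z\in\{y\in G\cap Y:y_{l_i}\in V(\beta_i,m_i)\text{ for all }i<r\}\subseteq U .
\]
Apply Claim \ref{cl:cone} to each triple to obtain $k_i$ and $G_i$. Let $k$ be at least as large as every $k_i$, and let $G'=G\cap\bigcap_{i<r}G_i$. Then $(G'\cap A_k)\setminus U$ is null, and so $G'\cap A_k$ is null. But $G'$ is an open subset of $Z^\omega$ containing $z$, which contradicts $z\in H_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}]
Lemmas \ref{lm:not} and \ref{lm:spread} give $\mu\le L(X)\le hL(X^\omega)\le\mu$ and show that $X$ is not weakly Lindel\"of. Together with Observation \ref{obs:basic}(c), this proves (1) and (2).

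Let $D\subseteq X^\omega$ have size at most $\mu$. By Observation \ref{obs:basic}(a) and the regularity of $\lambda$, there is $\alpha<\lambda$ with $D\subseteq(X_\alpha)^\omega$. This set is closed in $X^\omega$, and it is Lindel\"of by Lemma \ref{lm:lindelof}. Hence $\overline D$ is Lindel\"of, which proves (3).

By (2), every $\sigma$-discrete subset of $X^\omega$ has size at most $\mu$. So by (3), every $d$-separable subspace of $X^\omega$ has Lindel\"of closure. The same holds in each finite power of $X$, since it embeds in $X^\omega$ as a closed subspace.
\end{proof}

\section{In the class of topological groups}\label{groups}

Theorem \ref{tm:main} controls all finite powers of $X$, so we can pass to the linear span of $X$. This shows that algebraic structure does not change the answer.

\begin{example}\label{ex:group}
There is a Hausdorff locally convex real vector space $E$ which is not Lindel\"of, although every $d$-separable subspace of $E$ has Lindel\"of closure. In particular, there is a discretely Lindel\"of abelian topological group which is not Lindel\"of.
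\end{example}

\begin{proof}
We keep the notation of Section \ref{zfc}. Let $C(X)$ be the set of continuous real-valued functions on $X$. Since $X$ is Tychonoff, the formula $\hat x(h)=h(x)$ defines an embedding $x\mapsto\hat x$ of $X$ into $\mathbb R^{C(X)}$. Let $E$ be the linear span of $\{\hat x:x\in X\}$, with the subspace topology. (This is the space usually denoted by $L_p(X)$.) Let $E_\alpha$ be the span of $\{\hat x:x\in X_\alpha\}$.

The copy of $X$ in $E$ consists of those $\varphi\in E$ such that $\varphi(1)=1$ and $\varphi(hh')=\varphi(h)\varphi(h')$ for all $h,h'\in C(X)$. So it is closed, and $E$ is not Lindel\"of.

Each $E_\alpha$ is closed in $E$. Indeed, suppose that $\varphi=\sum_{i<k}r_i\hat x_i$, where the $x_i$ are distinct, $r_0\ne0$ and $x_0\notin X_\alpha$. Take $h\in C(X)$ which equals $1$ at $x_0$ and vanishes on $X_\alpha\cup\{x_i:0<i<k\}$. Then $\{\psi\in E:\psi(h)\neq0\}$ is a neighborhood of $\varphi$ which misses $E_\alpha$.

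For $1\le k<\omega$ consider the continuous map $\sigma_k:\mathbb R^k\times X^k\to E$ given by $\sigma_k(r,x)=\sum_{i<k}r_i\hat x_i$. The space $\mathbb R^k\times(X_\alpha)^k$ is Lindel\"of by Lemma \ref{lm:lindelof}, because $\mathbb R^k$ is $\sigma$-compact. Since $E_\alpha$ is the union of the images of these spaces, it is Lindel\"of.

Suppose that $E$ has a discrete subset of size $\lambda$. For some $k$, the range of $\sigma_k$ contains $\lambda$ many of its points. Choosing one preimage of each, we get a discrete subset of $\mathbb R^k\times X^k$ of size $\lambda$. Isolate each of its points by an open rectangle whose first factor comes from a fixed countable base of $\mathbb R^k$. Then $\lambda$ many points use the same first factor, and these project injectively onto a discrete subset of $X^k$. This contradicts Lemma \ref{lm:spread}.

Hence every $\sigma$-discrete subset of $E$ has size at most $\mu$, and so it lies in one of the closed Lindel\"of sets $E_\alpha$.
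\end{proof}

We do not know whether a counterexample can be closer to a compact space.

\begin{question}
Is every locally compact, discretely Lindel\"of space Lindel\"of?
\end{question}

\begin{question}
Is there, in ZFC, a regular non-Lindel\"of space in which every discrete set has $\sigma$-compact closure?
\end{question}

\end{document}
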